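\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cP}{\mathcal P}
\newcommand{\dM}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\so}{\mathsf s}
\newcommand{\ta}{\mathsf t}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}

\begin{document}

\title{Coboundary Lie 2-bialgebras, strictification and quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
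\maketitle

\begin{abstract}
In this paper, we find the 2-graded classical Yang-Baxter equations for an arbitrary pair $(r,\phi)$ on an arbitrary Lie 2-algebra, removing the strictness and exactness hypotheses of Bai, Sheng and Zhu. We classify Lie 2-bialgebras by matched pairs of Lie algebras with a cohomology class of degree 4, and characterize the coboundary ones through symmetric pairs. We prove that every finite dimensional strict Lie 2-bialgebra can be quantized, and that every Lie 2-bialgebra is equivalent to a strict one, of at most countable dimension, which can be quantized.
\end{abstract}

\section{Introduction}

In this paper, we carry three basic theorems on Lie bialgebras over to Lie 2-bialgebras, without assuming strictness. We determine the equations that govern coboundary structures, we describe Lie 2-bialgebras in terms of ordinary Lie algebras, and we prove a quantization theorem.

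The classical picture is well known. A Lie bialgebra is the same thing as a Manin triple. A skew tensor $r$ defines a coboundary Lie bialgebra exactly when its Yang-Baxter tensor is invariant \cite{D}. Finally, every Lie bialgebra is the classical limit of a quantum group \cite{EK1}.

Lie 2-bialgebras were introduced by Bai, Sheng and Zhu \cite{BSZ} and by Chen, Sti\'enon and Xu \cite{CSX1}. The strict ones correspond to matched pairs and Manin triples of strict Lie 2-algebras \cite[Section 3.1]{BSZ}, and they integrate to Poisson 2-groups \cite{CSX2}. A new feature found in \cite{BSZ} is that a coboundary comes from a pair $(r,\phi)$, with $r\in\g_0\ot\g_{-1}\oplus\g_{-1}\ot\g_0$ and $\phi:\g_0\to\g_{-1}\ot\g_{-1}$. Theorem 3.16 of that paper gives the 2-graded classical Yang-Baxter equations (2-graded CYBE) when the Lie 2-algebra is strict and $\phi$ is exact. In that case $\phi$ can be absorbed into $r$. For other $\phi$ the dual Jacobi identities are expanded in \cite[Proposition 3.12]{BSZ}, but their Yang-Baxter form is left open. The equations of \cite{BSZ} are the ones used later by Chen and Girelli \cite{CG1,CG2}. The homotopy $r$-matrices of \cite{BV,LST} apply to all $L_\infty$-algebras, but they describe triangular structures and have no component $\phi$.

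The quantization problem was raised in \cite{CSX1,CSX2}. Several notions of a quantum 2-group have since been proposed \cite{CG2,Han,Maj2}. We use Han's: a Hopf algebra which is also a Hopf algebroid, with an interchange law between the two coproducts. To our knowledge, no general existence theorem was available for such objects. Lie 2-bialgebras are 2-shifted Poisson structures \cite{KLS}, so their representation categories can be deformed by \cite{CPTVV}. As noted in \cite{KLS}, recovering a Hopf-type object from that deformation is a separate problem.

In Section \ref{sec:bi}, we show that a Lie 2-bialgebra is determined up to equivalence by a Lie algebra $\fa$, two complementary subalgebras $\fa_1,\fa_2$ and a class in a relative cohomology group $H^4(\fa;\fa_1,\fa_2)$, and that all such data occur (Theorem \ref{thm:class}). By writing the class as a cup product, we then show that every Lie 2-bialgebra is equivalent to a strict one (Theorem \ref{thm:strict}). The strict model has to be infinite dimensional in general.

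Section \ref{sec:cob} treats the coboundary case. We give necessary and sufficient conditions for any pair $(r,\phi)$ on any Lie 2-algebra to define a Lie 2-bialgebra (Theorem \ref{thm:cybe}). For strict Lie 2-algebras they reduce to an invariance condition and two explicit equations (Corollary \ref{cor:strict}), which contain the theorem of \cite{BSZ}. We then identify the resulting structures: a Lie 2-bialgebra is coboundary precisely when $(\fa,\fa_1)$ is a symmetric pair for which a certain class in $H^2(\fa_1,\wedge^2(\fa/\fa_1)^*)$ vanishes (Theorem \ref{thm:sym}).

In Section \ref{sec:quant}, we quantize every finite dimensional strict Lie 2-bialgebra, that is, every formal Poisson 2-group (Theorem \ref{thm:quant}). The point is that the differential $\dM$ solves the ordinary CYBE in the Lie algebra $\g_0\oplus\g_{-1}^*$, and that its Etingof-Kazhdan $R$-matrix encodes the interchange law. We also quantize the strict models of Section \ref{sec:bi}, which covers all Lie 2-bialgebras up to equivalence (Theorem \ref{thm:all}). These are existence results: we do not prove that the quantization is unique or functorial. Examples are collected in Section \ref{sec:ex}.

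\vspace{2mm}
\noindent{\bf Notations:} The ground field $\Bbbk$ has characteristic $0$. Lie 2-bialgebras are finite dimensional unless stated otherwise. We use $x,y,z$ for elements of $\g_0$, $h,k$ for $\g_{-1}$, $\xi$ for $\g_0^*$ and $\eta$ for $\g_{-1}^*$. The symbol $c.p.$ stands for cyclic permutations of $u,v,w$ or of $\eta_1,\eta_2,\eta_3$. Repeated upper and lower indices are summed.

\section{Lie 2-bialgebras}\label{sec:bi}

\subsection{The big bracket}

Let $\g=\g_0\oplus\g_{-1}$. Put $W_1=\g_0$, $W_2=\g_{-1}^*$ and $W=W_1\oplus W_2$. Then
\[\cP=Sym(\g^*[-1]\oplus\g[-2])=\wedge W^*\ot Sym(W),\]
with $W^*$ in degree $1$ and $W$ in degree $2$. In dual bases $e_i$ and $\theta^i$, and with left derivatives, the big bracket is
\begin{equation}\label{eq:big}
\{F,G\}=\frac{\partial F}{\partial e_i}\frac{\partial G}{\partial\theta^i}+(-1)^{|F|}\frac{\partial F}{\partial\theta^i}\frac{\partial G}{\partial e_i}.
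\end{equation}
It is a graded Lie bracket of degree $-3$, and it vanishes on $\wedge W^*$. Let $\cP^{p,q}_n$ be the space of elements of degree $n$ with $p$ factors from $\g^*$ and $q$ factors from $\g$. We call $q$ the {\bf weight}. The bracket has bidegree $(-1,-1)$.

\begin{defi}{\rm\cite[Definition 2.5]{BSZ}}
A {\bf Lie 2-bialgebra} structure on $\g$ is an element
\[\Theta=l_1+l_2+l_3+c_2+t_{22}+c_3,\qquad l_p\in\cP_4^{p,1},\quad c_q\in\cP_4^{1,q},\quad t_{22}\in\cP_4^{2,2},\]
with $\{\Theta,\Theta\}=0$. It is {\bf strict} if $l_3=t_{22}=c_3=0$, and {\bf skeletal} if $l_1=0$.
\end{defi}

The part $l=l_1+l_2+l_3$ is a Lie 2-algebra structure. We fix signs as follows. An element $\mu\in\wedge^2W^*\ot W$ is identified with a skew bracket on $W$ by $\{\mu,\theta\}(u,v)=-\langle\theta,[u,v]\rangle$. Thus $\{\mu,\cdot\}$ acts on $\wedge W^*$ as the Chevalley-Eilenberg operator $\partial_\mu$.
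\begin{itemize}
\item If $\dM:\g_{-1}\to\g_0$ is the differential and $h_a,\eta^a$ are dual bases, then $l_1=(\dM h_a)\eta^a$. We put $\mathbf d=\dM h_a\ot\eta^a\in W_1\ot W_2$ and $l_1^\sharp=\dM+\dM^*:W^*\to W$.
\item The bracket $l_2$ is $[x,y]$ on $W_1$, is zero on $W_2$, and sends $(x,\eta)$ to $x\cdot\eta$, where $\langle x\cdot\eta,h\rangle=-\langle\eta,[x,h]\rangle$. Also $l_3(\eta,x,y,z)=\langle\eta,l_3(x,y,z)\rangle$.
\item The bracket $c_2$ encodes the cobracket $(\delta_0,\delta_1)$ of \cite{BSZ} and its dual $[\cdot,\cdot]^*$:
\[\langle c_2(\eta,\eta'),h\rangle=\langle\eta\ot\eta',\delta_1h\rangle=\langle[\eta,\eta']^*,h\rangle,\qquad \langle\xi,c_2(x,\eta)\rangle=\langle\eta\ot\xi,\delta_0x\rangle=\langle[\eta,\xi]^*,x\rangle.\]
\end{itemize}
By \eqref{eq:big}, for a 3-form $b$ the element $\{l_1,b\}$ is the bracket $(u,v)\mapsto-l_1^\sharp b(u,v,\cdot)$. For brackets $\mu,\mu'$ and a 4-form $\omega$ we have
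\begin{equation}\label{eq:jac}
\{\mu,\mu'\}+\{l_1,\omega\}=0\iff [[u,v],w]'+[[u,v]',w]+c.p.=l_1^\sharp\omega(u,v,w,\cdot).
\end{equation}

Write $\Theta=l_1+\mu+\omega$, where $\mu=l_2+c_2$ and $\omega=l_3+t_{22}+c_3$. The next description is essentially known; see \cite{LSX}, and \cite{CSX1,LQY} for the strict case.

\begin{lem}\label{lem:W}
A Lie 2-bialgebra structure on $\g$ consists of $\mathbf d\in W_1\ot W_2$, a skew bracket $\mu$ on $W$ for which $W_1$ and $W_2$ are closed, and a 4-form $\omega$ restricting to zero on $W_1$ and on $W_2$, such that $\mathbf d+\mathbf d_{21}$ is invariant and
\[[[u,v],w]+c.p.=l_1^\sharp\omega(u,v,w,\cdot),\qquad\partial_\mu\omega=0.\]
It is strict if and only if $\omega=0$.
\end{lem}
\begin{proof}
The conditions involving $W_1,W_2$ say that $\Theta$ has no component with $p=0$ or $q=0$. The parts of $\frac12\{\Theta,\Theta\}$ which are quadratic, linear and constant in $W$ are $\{l_1,\mu\}$, $\frac12\{\mu,\mu\}+\{l_1,\omega\}$ and $\{\mu,\omega\}$. They give the three remaining conditions.
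\end{proof}

\subsection{Classification}

If $X\in\cP_3$ acts nilpotently, put $\Theta^X=\Theta+\{\Theta,X\}+\frac12\{\{\Theta,X\},X\}+\cdots$. For a 3-form $b$, this is the substitution $e_i\mapsto e_i+\partial b/\partial\theta^i$, so
\begin{equation}\label{eq:gauge}
\Theta^b=l_1+(\mu+\{l_1,b\})+\big(\omega+\partial_\mu b+\tfrac12\{\{l_1,b\},b\}\big).
\end{equation}

\begin{defi}
An {\bf isomorphism} of Lie 2-bialgebras is a graded linear isomorphism followed by a transformation $\Theta\mapsto\Theta^b$ with $b\in\cP_3^{2,1}\oplus\cP_3^{1,2}$. A Lie 2-bialgebra is {\bf trivial} if $\Theta=l_1$ and $\dM$ is invertible. Two Lie 2-bialgebras are {\bf equivalent} if they become isomorphic after adding trivial direct summands.
\end{defi}

The two components of $b$ are the quadratic terms of an $L_\infty$-isomorphism of $\g$ and of its dual.

Let $\fa$ be a Lie algebra which is the direct sum, as a vector space, of two subalgebras $\fa_1,\fa_2$. The forms restricting to zero on $\fa_1$ and on $\fa_2$ make up a subcomplex of $\wedge\fa^*$. We denote its cohomology by $H^\bullet(\fa;\fa_1,\fa_2)$. This is the Lie analogue of Kac cohomology, cf.\ \cite{Mas}. The following theorem is a counterpart of the Baez-Crans classification of Lie 2-algebras \cite{BC}, and starts from the usual minimal model argument.

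\begin{thm}\label{thm:class}
Equivalence classes of Lie 2-bialgebras are in bijection with isomorphism classes of quadruples $(\fa,\fa_1,\fa_2,[\omega])$, where $[\omega]\in H^4(\fa;\fa_1,\fa_2)$. Here $\fa=W/\mathrm{im}\,l_1^\sharp$, $\fa_1=\mathrm{coker}\,\dM$ and $\fa_2=(\ker\dM)^*$.
\end{thm}
\begin{proof}
Put $K_1=\mathrm{im}\,\dM$, $K_2=\mathrm{im}\,\dM^*$ and $K=K_1\oplus K_2$. Choose splittings $W_i=\fa_i\oplus K_i$, so that $\cP=\cP(\fa)\ot\cP(K)$. The element $l_1\in Sym^2K$ is nondegenerate. Hence $\{l_1,\cdot\}$ is a Koszul differential on $\cP(K)$. It preserves bidegrees, and its cohomology on $\cP$ is $\cP(\fa)$.

Since $\{l_1,\mu\}=0$, we can write $\mu=\mu_0-\{l_1,b\}$ with $\mu_0\in\cP(\fa)$ and $b\in\cP_3^{2,1}\oplus\cP_3^{1,2}$. Then $\Theta^b=l_1+\mu_0+\omega_0$ for some 4-form $\omega_0$. In the equation $\frac12\{\mu_0,\mu_0\}=-\{l_1,\omega_0\}$, the left side lies in $\cP(\fa)$ and the right side in the ideal generated by $K$. So both vanish, and $\omega_0\in\wedge^4\fa^*$. Thus $\Theta$ is isomorphic to the sum of a skeletal and a trivial structure. We call such a sum a normal form.

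By Lemma \ref{lem:W}, skeletal structures are exactly the triples $(\fa,\fa_1,\fa_2)$ equipped with a relative 4-cocycle. By \eqref{eq:gauge}, cohomologous cocycles give isomorphic structures. It remains to show that two isomorphic normal forms $\Theta,\Theta'$ have isomorphic quadruples.

The linear part of the isomorphism carries $l_1$ to $l_1'$, hence $K$ to $K'$. Use its block diagonal part to identify the two spaces. The linear part then becomes $\Id+\lambda$, with $\lambda:\fa\to K$ and $\lambda(\fa_i)\subset K_i$. As an element of $\cP_3^{1,1}$, $\lambda$ is $\{l_1,\cdot\}$-closed and lies in the ideal generated by $K$. So $\lambda=\{l_1,\gamma\}$ with $\gamma\in\cP_2^{1,1}$. The element
\[X=\{\Theta,\gamma\}=\lambda+\{\mu,\gamma\}\]
commutes with $\Theta$ and acts nilpotently. The exponentials of $\pm X$ are therefore automorphisms of $\Theta$, with linear parts $\Id+\lambda$ and $\Id-\lambda$ in some order. Composing with one of them, we may assume that $\Theta'=\Theta^b$. Now $\{l_1,b\}=\mu'-\mu$ lies both in $\cP(\fa)$ and in the ideal generated by $K$, so it is zero. Hence $\mu'=\mu$, $b\in\wedge^3\fa^*$ and $\omega'=\omega+\partial_\mu b$.
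\end{proof}

\subsection{Strictification}

The definitions above make sense in infinite dimensions if $\cP^{p,q}$ is read as $\Hom(Sym^p(\g[1]),Sym^q(\g[-2]))$. Indeed, the big bracket composes one output with one input and involves no traces.

\begin{lem}\label{lem:cup}
Every class in $H^4(\fa;\fa_1,\fa_2)$ is represented by a form $-\langle\alpha\wedge\beta\rangle$, where $M$ is an $\fa$-module of at most countable dimension, $\alpha$ is an $M$-valued 2-cocycle with $\alpha|_{\fa_2}=0$, and $\beta$ is an $M^*$-valued 2-cocycle with $\beta|_{\fa_1}=0$.
\end{lem}
\begin{proof}
Let $C=U\fa\ot\wedge\fa$ be the standard resolution of $\Bbbk$. Its coproduct $\Delta$ induces the wedge product of cochains. The subcomplex $C^i=U\fa\ot\wedge\fa_i$ is a free resolution of $N_i=U\fa/U\fa\,\fa_i$, and $C^1\cap C^2=U\fa$. Put $F^i=C/C^i$ and $F=C/(C^1+C^2)$. These are complexes of free modules, the homology of $F^i$ is concentrated in degree 1, and $\Hom_\fa(F,\Bbbk)$ computes $H^\bullet(\fa;\fa_1,\fa_2)$.

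The coproduct gives four quasi-isomorphisms
\[C\to C\ot C,\qquad C^1\to C^1\ot C,\qquad C^2\to C\ot C^2,\qquad U\fa\to C^1\ot C^2.\]
For the last one we use that $U\fa\to N_1\ot N_2$ is bijective, by the PBW theorem. By the five lemma, $\Delta$ induces a quasi-isomorphism $F\to F^1\ot F^2$.

Let $M$ be the cokernel of $F^2_3\to F^2_2$. The projection $F^2_2\to M$ is a 2-cocycle $\alpha$ vanishing on $\fa_2$, and $F^2$ maps quasi-isomorphically onto the two-term complex $\bar F=(M\to F^2_1)$. The tensor product of a free $U\fa$-module with any module is free. So $F\to F^1\ot\bar F$ is a homotopy equivalence, and our class comes from a 4-cocycle on $F^1\ot\bar F$.

The subcomplex $F^1\ot F^2_1$ is a free resolution of a free module placed in degree 2. Hence every 4-cocycle restricts to a coboundary on it. After subtracting a coboundary, our cocycle factors through the quotient $F^1\ot M$, with $M$ in degree 2. It is then an $M^*$-valued 2-cocycle $\beta$ on $F^1$, and its pull-back to $F$ is $\pm\langle\alpha\wedge\beta\rangle$. Change the sign of $\beta$ if necessary.
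\end{proof}

\begin{thm}\label{thm:strict}
Every Lie 2-bialgebra is equivalent to a strict one of at most countable dimension. For the latter we may take $W=\fa\oplus M\oplus M^*$ to be the abelian extension of $\fa$ by the cocycle $\alpha+\beta$, with
\[W_1=\fa_1\oplus M,\qquad W_2=\fa_2\oplus M^*,\qquad \mathbf d=m_i\ot m^i,\]
where $m_i$ is a basis of $M$ and $m^i$ are the dual functionals.
\end{thm}
\begin{proof}
By Theorem \ref{thm:class} and Lemma \ref{lem:cup}, we may start from a skeletal structure $\mu+\omega$ with $\omega=-\alpha^i\beta_i$. Add the trivial summand $M\xrightarrow{\Id}M$. It has generators $m_i,m^i$ of degree 2, dual generators $\xi^i,h_i$ of degree 1, and $l_1=m_im^i$. Let $\varrho^i_j\in\fa^*$ be the matrix of the action on $M$, and put
\[b=h_i\alpha^i+\xi^i\beta_i+h_i\varrho^i_j\xi^j.\]
Since $\alpha|_{\fa_2}=0$ and $\beta|_{\fa_1}=0$, we have $b\in\cP_3^{2,1}\oplus\cP_3^{1,2}$. Its derivatives are
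\[\frac{\partial b}{\partial h_i}=\alpha^i+\varrho^i_j\xi^j,\qquad\frac{\partial b}{\partial\xi^i}=\beta_i+h_j\varrho^j_i.\]
So $\mu-\{l_1,b\}$ is the bracket of the stated extension. The module and cocycle equations read
\[\partial_\mu\varrho^i_j=-\varrho^i_k\varrho^k_j,\qquad\partial_\mu\alpha^i=-\varrho^i_j\alpha^j,\qquad\partial_\mu\beta_j=\varrho^i_j\beta_i.\]
They give
\[\partial_\mu b=h_i\varrho^i_j\alpha^j+\beta_i\varrho^i_j\xi^j+h_i\varrho^i_k\varrho^k_j\xi^j=\frac{\partial b}{\partial h_i}\frac{\partial b}{\partial\xi^i}-\alpha^i\beta_i.\]
By \eqref{eq:gauge}, the 4-form of $(l_1+\mu+\omega)^{-b}$ is $\omega+\alpha^i\beta_i=0$.
\end{proof}

\begin{rmk}
Infinite dimensions cannot be avoided. If $\g$ is a finite dimensional strict Lie 2-algebra with $\mathrm{coker}\,\dM$ semisimple, then $\g_0\to\mathrm{coker}\,\dM$ splits by Levi's theorem, so the Baez-Crans class of $\g$ vanishes. This excludes the string Lie 2-algebra. For Lie 2-algebras without cobracket, the existence of a strict model is classical, see \cite{Wag}.
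\end{rmk}

\section{Coboundary Lie 2-bialgebras}\label{sec:cob}

\subsection{The general 2-graded CYBE}

Let $(\g,l)$ be any Lie 2-algebra, and put $D=\{l,\cdot\}$. In weight $q$, this is the Chevalley-Eilenberg differential of $\g$ with coefficients in $Sym^q(\g[-2])$. An element of degree 3 and weight 2 has the form $r+\phi$, with $r\in\cP_3^{0,2}$ and $\phi\in\cP_3^{1,2}$. We have $D(r+\phi)=T+c_2+t_{22}$, where
\begin{equation}\label{eq:inner}
T=\{l_1,r\},\qquad c_2=\{l_2,r\}+\{l_1,\phi\},\qquad t_{22}=\{l_3,r\}+\{l_2,\phi\}.
\end{equation}

\begin{defi}
A Lie 2-bialgebra is {\bf coboundary} if $c_2+t_{22}$ is $D$-exact, that is, if it is given by \eqref{eq:inner} with $T=0$.
\end{defi}

We identify $r=\sum y_ik_i$ with the tensor $\sum(y_i\ot k_i-k_i\ot y_i)$, and with the endomorphism of $W$ given by $r\eta=\sum\langle\eta,k_i\rangle y_i$ and $rx=0$. We identify $\phi$ with a map $\g_0\to\wedge^2\g_{-1}$ by $\phi(x,\eta,\eta')=\langle\phi(x),\eta\ot\eta'\rangle$. For a bracket $\mu$ and a 4-form $\omega$, \eqref{eq:big} gives
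\begin{equation}\label{eq:ract}
\{\mu,r\}(u,v)=r[u,v]-[ru,v]-[u,rv],\qquad\{\omega,r\}(u_1,\dots,u_4)=-\sum_i\omega(u_1,\dots,ru_i,\dots,u_4).
\end{equation}
Hence $T=\sum y_i\,\dM k_i\in Sym^2\g_0$, and $c_2$ is the cobracket considered in \cite[Section 3.2]{BSZ}:
\begin{equation}\label{eq:delta}
\delta_0(x)=[x\ot1+1\ot x,r]-(\dM\ot1+1\ot\dM)\phi(x),\qquad\delta_1(h)=[h\ot1+1\ot h,r]-\phi(\dM h).
\end{equation}
Nothing is lost by taking $r$ and $\phi$ skew. If an arbitrary pair gives a skew cobracket through \eqref{eq:delta}, then its skew part gives the same one.

Define the {\bf Yang-Baxter tensors} $Y_0\in\cP_4^{0,3}$ and $Y_1\in\cP_4^{1,3}$ by
\[Y_0=\tfrac12\{\{l_2,r\},r\},\qquad Y_1=\tfrac12\{\{l_3,r\},r\}+\{\{l_2,r\},\phi\}+\tfrac12\{\{l_1,\phi\},\phi\}.\]
The proof below adapts the twisting calculus for Lie quasi-bialgebras \cite{KS}.

\begin{thm}\label{thm:cybe}
Let $(\g,l)$ be a Lie 2-algebra, and let $r$, $\phi$ and $c_3\in\cP_4^{1,3}$ be arbitrary. Define $T$, $c_2$, $t_{22}$ by \eqref{eq:inner}. Then $l+c_2+t_{22}+c_3$ is a Lie 2-bialgebra if and only if
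\begin{itemize}
\item[\rm(a)] $DT=0$;
\item[\rm(b)] $D(Y_0+Y_1-c_3)=0$;
\item[\rm(c)] $\{c_2,c_3\}=0$.
\end{itemize}
\end{thm}
\begin{proof}
Put $\delta=c_2+t_{22}$ and $\Theta=l+\delta+c_3$. The only possibly nonzero components of $\frac12\{\Theta,\Theta\}$ have weights 2, 3 and 4. They are
\[D\delta=-DT,\qquad Dc_3+\tfrac12\{\delta,\delta\},\qquad\{c_2,c_3\}.\]
Assume (a). For a $D$-closed element $F$ of degree 4, the Jacobi identity gives $\{F,DG\}=-D\{F,G\}$. Put $\delta_r=Dr-T=\{l_2+l_3,r\}$. It is $D$-closed, and $\delta=\delta_r+D\phi$. Since $\{T,r\}=\{T,T\}=0$, we get $\{T,\delta_r\}=\{T,Dr\}=0$. Therefore
\begin{equation}\label{eq:dd}
\begin{split}
\tfrac12\{\delta,\delta\}&=\tfrac12\{\delta_r,Dr\}+\{\delta_r,D\phi\}+\tfrac12\{D\phi,D\phi\}\\
&=-D\big(\tfrac12\{\delta_r,r\}+\{\delta_r,\phi\}+\tfrac12\{D\phi,\phi\}\big)=-D(Y_0+Y_1).
\end{split}
\end{equation}
In the last step we used that the bracket of two forms vanishes. So the component of weight 3 vanishes if and only if (b) holds.
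\end{proof}

Condition (a) says that $T$ is $\g_0$-invariant, and that $[y,\g_{-1}]=0$ and $l_3(y,\cdot,\cdot)=0$ for every contraction $y$ of $T$ with an element of $\g_0^*$. We now spell out (b).

\begin{pro}\label{pro:explicit}
The Yang-Baxter tensors are
\begin{align*}
Y_0(\eta_1,\eta_2)&=[r\eta_1,r\eta_2]-r(r\eta_1\cdot\eta_2-r\eta_2\cdot\eta_1),\\
Y_1(x,\eta_1,\eta_2,\eta_3)&=\phi(x,[\eta_1,\eta_2]^*,\eta_3)+\phi([x,r\eta_1]-r(x\cdot\eta_1),\eta_2,\eta_3)-\langle\eta_3,l_3(x,r\eta_1,r\eta_2)\rangle+c.p.,
\end{align*}
where $[\eta_1,\eta_2]^*=r\eta_2\cdot\eta_1-r\eta_1\cdot\eta_2-\dM^*\phi(\cdot,\eta_1,\eta_2)$. Put $Z=Y_1-c_3$. If {\rm(a)} holds, then {\rm(b)} is equivalent to
\begin{gather}
[x,Y_0(\eta_1,\eta_2)]-Y_0(x\cdot\eta_1,\eta_2)-Y_0(\eta_1,x\cdot\eta_2)+\dM Z(x,\eta_1,\eta_2,\cdot)=0,\label{eq:E1}\\
\langle\eta_3,[Y_0(\eta_1,\eta_2),h]\rangle+c.p.=Z(\dM h,\eta_1,\eta_2,\eta_3),\label{eq:E2}\\
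\partial_{l_2}Z+\partial_{Y_0}l_3=0.\label{eq:E3}
\end{gather}
\end{pro}
\begin{proof}
Applying \eqref{eq:ract} twice, with $r^2=0$, gives $Y_0$ and the $l_3$-term of $Y_1$. For a bracket $\nu\in\cP_4^{1,2}$ we have
\[\partial_\nu\phi(x,\eta_1,\eta_2,\eta_3)=\phi(x,\nu(\eta_1,\eta_2),\eta_3)-\phi(\nu(x,\eta_1),\eta_2,\eta_3)+c.p.\]
Use this for $\nu=\{l_2,r\}$ and for $\nu=\{l_1,\phi\}$. In the second case the two cyclic sums are equal, which cancels the factor $\frac12$. This gives $Y_1$.

By \eqref{eq:dd}, $D(Y_0+Z)$ has no component of bidegree $(0,3)$. Its component of bidegree $(2,3)$ is the left side of \eqref{eq:E3}. Its component of bidegree $(1,3)$ is $\{l_2,Y_0\}+\{l_1,Z\}$. Evaluating \eqref{eq:jac} on $(\eta_1,\eta_2,x)$ and on $(\eta_1,\eta_2,\eta_3)$ shows that this component vanishes exactly when \eqref{eq:E1} and \eqref{eq:E2} hold.
\end{proof}

\begin{cor}\label{cor:strict}
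Let $\g$ be a strict Lie 2-algebra, let $r$ be arbitrary, and let $\phi:\g_0\to\wedge^2\g_{-1}$ be any 1-cocycle. Then \eqref{eq:delta} defines a strict Lie 2-bialgebra if and only if $DT=0$ and \eqref{eq:E1}, \eqref{eq:E2} hold with $Z=Y_1$.
\end{cor}
\begin{proof}
Here $l_3=c_3=0$ and $t_{22}=\partial_{l_2}\phi=0$. Condition (c) is empty. By \eqref{eq:dd}, $D(Y_0+Y_1)=-\frac12\{c_2,c_2\}$ has bidegree $(1,3)$, so \eqref{eq:E3} is automatic.
\end{proof}

\begin{rmk}
An exact $\phi$ can be absorbed into $r$ by \cite[Proposition 3.13]{BSZ}. For $\phi=0$ and $l_3=0$ we have $Y_1=0$, and \eqref{eq:E1}, \eqref{eq:E2} say that the Yang-Baxter tensor of $r$ is invariant under $\g_0\ltimes\g_{-1}$. So we recover \cite[Theorem 3.16]{BSZ}, with one refinement. That theorem requires $T=0$. This makes the cobracket exact, but only $DT=0$ is needed to obtain a Lie 2-bialgebra. Examples \ref{ex:phi} and \ref{ex:T} show that non-exact $\phi$ and nonzero $T$ both give new structures.
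\end{rmk}

\subsection{Symmetric pairs}

Suppose that $\fa_1$ is the fixed subalgebra of an automorphism $\sigma$ of $\fa$ with $\sigma^2=\Id$, and let $\fm$ be the $(-1)$-eigenspace. On $\wedge\fa_1^*\ot\wedge\fm^*$, the differential of $\fa$ is the sum of the differential of $\fa_1$ with coefficients in $\wedge\fm^*$ and an operator of bidegree $(-1,2)$. So for a relative 4-cocycle $\omega$, the component $\omega^\sigma\in\wedge^2\fa_1^*\ot\wedge^2\fm^*$ is a cocycle of $\fa_1$. Its class in $H^2(\fa_1,\wedge^2\fm^*)$ depends only on $[\omega]$.

\begin{thm}\label{thm:sym}
A Lie 2-bialgebra with quadruple $(\fa,\fa_1,\fa_2,[\omega])$ is coboundary if and only if $\fa_1$ is the fixed subalgebra of such an automorphism $\sigma$ for which $[\omega^\sigma]=0$.
\end{thm}
\begin{proof}
We first check that being coboundary is invariant under equivalence. Linear isomorphisms and the transformations defined by $b\in\cP_3^{2,1}$ preserve the weight and intertwine the differentials $D$. A transformation defined by $b\in\cP_3^{1,2}$ fixes $l$ and adds $Db$ to the part of weight 2. When a trivial summand is added, the old complex is a direct summand of the new one. So we may assume that $\Theta$ is skeletal.

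The part of weight 2 of $\Theta^{-r}$ is $c_2+t_{22}-Dr$. Hence $c_2+t_{22}=D(r+\phi)$ if and only if this part equals the form $D\phi=\partial_{l_2}\phi$. By \eqref{eq:ract}, $\Theta^{-r}$ is the pull-back of $(\mu,\omega)$ by $\Id+r$. In other words, it is $(\mu,\omega)$ written in the decomposition $\fa=\fa_1\oplus\fm$, where $\fm=(\Id+r)\fa_2$. Every complement of $\fa_1$ arises in this way.

In this decomposition, the part of weight 2 consists of the components $[\fa_1,\fm]\to\fa_1$ and $[\fm,\fm]\to\fm$ of the bracket, and the component of $\omega$ in $\wedge^2\fa_1^*\ot\wedge^2\fm^*$. The first two vanish exactly when $\sigma=\Id\oplus(-\Id)$ is an automorphism. The third then equals $\partial_{l_2}\phi$ for some $\phi$ exactly when $[\omega^\sigma]=0$.
\end{proof}

The proof also shows that, for a skeletal structure, the bracket $[\fm,\fm]\to\fa_1$ is $-Y_0$. So $Y_0$ is the curvature tensor of the symmetric pair, and \eqref{eq:E2} is the first Bianchi identity.

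\begin{cor}\label{cor:ss}
Let $\g$ be a Lie 2-algebra with $\mathrm{coker}\,\dM$ semisimple. A Lie 2-bialgebra structure on $\g$ is coboundary if and only if $(\fa,\fa_1)$ is a symmetric pair. If there is no nonzero equivariant map $\ker\dM\to\wedge^2\ker\dM$, then every Lie 2-bialgebra structure on $\g$ is coboundary.
\end{cor}
\begin{proof}
By Whitehead's lemma, $H^2(\fa_1,\wedge^2\fm^*)=0$. By Weyl's theorem, $\fa_1$ has an invariant complement $\fm\cong(\ker\dM)^*$. The component $\wedge^2\fm\to\fm$ of the bracket is equivariant, so it vanishes under the second hypothesis.
\end{proof}

\section{Quantization of Lie 2-bialgebras}\label{sec:quant}

\subsection{Quantum 2-groups}

A {\bf QFSH algebra} \cite{D,Gav} is a topological Hopf algebra over $\Bbbk[[\hbar]]$, isomorphic as a module to a product of copies of $\Bbbk[[\hbar]]$, whose reduction modulo $\hbar$ is the function algebra $(U\fq)^*$ of a formal group. All tensor products are completed, and we write $\Delta f=f_1\ot f_2$.

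Recall that a left bialgebroid $H$ over $A$ has commuting algebra maps $\so:A\to H$ and $\ta:A^{op}\to H$, a coproduct $\blacktriangle:H\to H\ot_AH$ and a counit $\epsilon:H\to A$ \cite{Lu,BM}. Here $H\ot_AH$ is the quotient of $H\ot H$ by the closed right ideal generated by all $\ta(f)\ot1-1\ot\so(f)$. It is a Hopf algebroid in the sense of \cite{Sch} if the Galois map $H\ot_{A^{op}}H\to H\ot_AH$, $X\ot Y\mapsto\blacktriangle(X)(1\ot Y)$, is bijective. If $A$ and $H$ are Hopf algebras and $\so,\ta$ are coalgebra maps, the above ideal is a coideal, so $H\ot_AH$ is a coalgebra.

\begin{defi}{\rm(cf.\ \cite{Han})}
A {\bf quantum 2-group} is a pair of QFSH algebras $H,A$, with a Hopf algebroid structure on the algebra $H$ over $A$, such that $\so$, $\ta$, $\epsilon$ and $\blacktriangle$ are coalgebra maps.
\end{defi}

The condition on $\blacktriangle$ is the interchange law. Modulo $\hbar$ we obtain a formal 2-group $\Gamma\rightrightarrows G_0$, with the Poisson bracket $\hbar^{-1}[\cdot,\cdot]$ on $\Gamma$. Its tangent crossed module is the derivative of the target map, restricted to the kernel of the derivative of the source map. We say that $(H,A)$ is a {\bf quantization} of a strict Lie 2-bialgebra $\g$ if this crossed module is $\g$, and the linearized Poisson bracket on $\g_0^*\oplus\g_{-1}^*$ is
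\begin{equation}\label{eq:lin}
[\eta,\eta']=[\eta,\eta']^*,\qquad[\eta,\xi]=[\eta,\xi]^*,\qquad[\xi,\xi']=-[\dM^*\xi,\xi']^*.
\end{equation}
This says that $\Gamma$ is the formal Poisson 2-group attached to $\g$ in \cite{CSX2}.

We use two standard constructions. Their proofs consist of identities between structure maps, so they remain valid for completed tensor products. Let $A$ and $B$ be QFSH algebras. Suppose that $A$ is a left $B$-module algebra, that $B$ is a right $A$-comodule coalgebra via $v\mapsto v_{[0]}\ot v_{[1]}$, that $\ve(v\cdot f)=\ve(v)\ve(f)$ and $1_{[0]}\ot1_{[1]}=1\ot1$, and that
\begin{equation}\label{eq:M}
\begin{aligned}
\Delta(v\cdot f)&=v_{1[0]}\cdot f_1\ot v_{1[1]}(v_2\cdot f_2),\\
(vw)_{[0]}\ot(vw)_{[1]}&=v_{1[0]}w_{[0]}\ot v_{1[1]}(v_2\cdot w_{[1]}),\\
v_{2[0]}\ot(v_1\cdot f)v_{2[1]}&=v_{1[0]}\ot v_{1[1]}(v_2\cdot f).
\end{aligned}
\end{equation}
Then $H=A\ot B$ is a Hopf algebra, Majid's bicrossproduct \cite[Theorem 6.2.2]{Maj1}, with
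\[vf=(v_1\cdot f)v_2,\qquad\Delta(fv)=f_1v_{1[0]}\ot f_2v_{1[1]}v_2.\]
The second construction turns the smash product of a braided commutative Yetter-Drinfeld algebra into a bialgebroid \cite{Lu}, \cite[Theorem 4.1]{BM}. The next proposition combines the two. Up to conventions and topology it is Han's construction from bicrossed modules \cite{Han}, and we include the proof in the form we need.

\begin{pro}\label{pro:han}
Assume in addition that $v\cdot f\equiv\ve(v)f$ modulo $\hbar$. Let $\tau:A^{op}\to B$ be a bialgebra map such that
\begin{itemize}
\item[\rm(i)] $\tau(f_2)_{[0]}\ot f_1\tau(f_2)_{[1]}=\tau(f_1)\ot f_2$;
\item[\rm(ii)] $v_{2[0]}\ot\tau(v_{2[1]})v_1=v_1\ot v_2$;
\item[\rm(iii)] $v_1\cdot f_1\ot v_2\tau(f_2)=(v_2\cdot f)_1\ot\tau((v_2\cdot f)_2)v_1$;
\item[\rm(iv)] $g_1(\tau(g_2)\cdot f)=fg$.
\end{itemize}
Then $(H,A)$ is a quantum 2-group, with
\[\so(f)=f,\qquad\ta(f)=f_1\tau(f_2),\qquad\blacktriangle(fv)=fv_1\ot_Av_2,\qquad\epsilon(fv)=\ve(v)f.\]
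\end{pro}
\begin{proof}
The algebra $H$ is commutative modulo $\hbar$, so it is a QFSH algebra. The map $f\mapsto f_1\ot\tau(f_2)$ makes $A$ a right $B^{op}$-comodule algebra. Condition (iii) is the Yetter-Drinfeld condition, and (iv) is braided commutativity. So the stated maps define a bialgebroid by \cite[Theorem 4.1]{BM}.

Modulo $\hbar$, $\tau$ is a homomorphism of formal groups $\Phi:G_{-1}\to G_0$. The two maps $A\ot B\to H$ given by $\ta(f)v$ and by $v\,\ta(f)$ both reduce to the pull-back by $(g,\gamma)\mapsto(g\Phi(\gamma),\gamma)$, so they are bijective. They identify the source and the target of the Galois map with $B\ot H$. The Galois map becomes $v\ot Y\mapsto v_1\ot v_2Y$, which is inverted by the antipode of $B$.

The maps $\so$ and $\epsilon$ are clearly coalgebra maps. By (i),
\[\Delta\ta(f)=f_1\tau(f_3)_{[0]}\ot f_2\tau(f_3)_{[1]}\tau(f_4)=\ta(f_1)\ot\ta(f_2).\]
Since $\blacktriangle$ is left $A$-linear, it suffices to check the interchange law on $v\in B$. We have
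\begin{align*}
(\blacktriangle\ot\blacktriangle)\Delta v&=(v_{1[0]}\ot_Av_{2[0]})\ot(v_{1[1]}v_{2[1]}v_3\ot_Av_4),\\
\Delta\blacktriangle v&=(v_{1[0]}\ot_Av_{3[0]})\ot(v_{1[1]}v_2\ot_Av_{3[1]}v_4)\\
&=(v_{1[0]}\ot_Av_{3[0]})\ot(v_{1[1]}\ta(v_{3[1]})v_2\ot_Av_4).
\end{align*}
Applying the coaction to the first factor of (ii) gives $v_{2[0]}\ot\ta(v_{2[1]})v_1=v_{1[0]}\ot v_{1[1]}v_2$. So the two expressions agree.
\end{proof}

\subsection{The strict case}

Let $\g$ be a finite dimensional strict Lie 2-bialgebra. By Lemma \ref{lem:W}, $W$ is a Lie algebra. Put $\mathbf r=-\mathbf d\in W_1\ot W_2$.

We use the following results of Etingof and Kazhdan \cite[Sections 3, 4, 6]{EK1}, \cite{EK2}. There is a functor from finite dimensional quasitriangular Lie bialgebras $(\fq,\mathbf r)$ to quasitriangular quantized enveloping algebras $(U_\hbar\fq,R)$, which reduces to $\fq\mapsto U\fq$ modulo $\hbar$ and satisfies $R\equiv1+\hbar\mathbf r$ modulo $\hbar^2$. Suppose that $\fq=\fq_+\oplus\fq_-$ is a Manin triple and $\mathbf r\in\fq_+\ot\fq_-$ is its canonical element. Then there are Hopf subalgebras $U_\hbar\fq_\pm$, reducing to $U\fq_\pm$, such that $R\in U_\hbar\fq_+\ot U_\hbar\fq_-$.

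\begin{lem}\label{lem:EK}
The element $\mathbf r$ solves the CYBE in $W$. The Hopf algebra $P=U_\hbar W$ has Hopf subalgebras $U$ and $V$, reducing to $UW_1$ and $UW_2$, such that $R\in U\ot V$ and the multiplication $V\ot U\to P$ is bijective.
\end{lem}
\begin{proof}
Since $\mathbf r+\mathbf r_{21}$ is invariant, the tensor $[\mathbf r_{12},\mathbf r_{13}]+[\mathbf r_{12},\mathbf r_{23}]+[\mathbf r_{13},\mathbf r_{23}]$ is totally skew. It lies in $W_1\ot W\ot W_2$, and $W_1\cap W_2=0$, so it vanishes. For $x\in W_1$, the cobracket $\delta_W(x)=[x\ot1+1\ot x,\mathbf r]$ is skew and lies in $W_1\ot W$. So $W_1$ is a sub-bialgebra, and likewise $W_2$.

Let $\fq=W_1\oplus W_1^*$ be the double of $W_1$, and define $j:\fq\to W$ by $j(x+\xi)=x+(\xi\ot1)\mathbf r$. We have
\[[x,j\xi]=j(\mathrm{ad}_x^*\xi)-(1\ot\xi)\delta_W(x),\qquad(\delta_W\ot1)\mathbf r=[\mathbf r_{13},\mathbf r_{23}].\]
So $j$ is a Lie algebra map, and it carries the canonical element to $\mathbf r$. Let $U$ be the image of $U_\hbar\fq_+$ in $P$. It reduces to $UW_1$, and $R\in U\ot P$ by functoriality.

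The same argument for $(W,\mathbf r_{21})$ and $W_2$ gives a Manin triple $\fq'$ with $\fq'_-=W_2$, and a morphism $\fq'\to W$ carrying its canonical element to $\mathbf r$. Let $V$ be the image of $U_\hbar\fq'_-$. Then $R\in P\ot V$. Both $U$ and $V$ are direct summands of the module $P$, so $R\in U\ot V$. The multiplication map is bijective modulo $\hbar$ by the PBW theorem, hence bijective.
\end{proof}

\begin{thm}\label{thm:quant}
Every finite dimensional strict Lie 2-bialgebra admits a quantization.
\end{thm}
\begin{proof}
{\em The bicrossproduct.} For $u\in U$ and $v\in V$, put $\pi_V(vu)=\ve(u)v$ and $\pi_U(vu)=\ve(v)u$. Define $u\tr v=\pi_V(uv)$ and $u\tl v=\pi_U(uv)$. By \cite[Theorem 7.2.3]{Maj1}, these are actions and coalgebra maps, and
\begin{equation}\label{eq:mp}
\begin{aligned}
(uu')\tl v&=(u\tl(u'_1\tr v_1))(u'_2\tl v_2),\\
u\tr(vw)&=(u_1\tr v_1)((u_2\tl v_2)\tr w),\\
u_2\tr v_2\ot u_1\tl v_1&=u_1\tr v_1\ot u_2\tl v_2.
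\end{aligned}
\end{equation}
Let $A=U^*$. We identify it with the algebra of all $f\in P^*$ such that $f(vp)=\ve(v)f(p)$. Then $P$ acts on $A$ by $(p\cdot f)(q)=f(qp)$. In particular $(v\cdot f)(u)=f(u\tl v)$ and $u\cdot f=f_1f_2(u)$. Let
\[B=\{v\in V:(\Id-\ve)^{\ot n}\Delta^{(n)}v\in\hbar^nV^{\ot n}\text{ for all }n\ge1\}.\]
By the quantum duality principle \cite{D}, \cite[Theorem 1.6 and its proof]{Gav}, $B$ is a QFSH algebra. It has a topological basis of ordered monomials in elements $\hbar\tilde\eta^a$, where the $\tilde\eta^a\in\ker\ve$ lift a basis of $W_2$. Hence its topology is induced by the $\hbar$-adic topology of $V$, and $v\equiv\ve(v)$ modulo $\hbar V$ for all $v\in B$. So $B$ acts continuously on $A$, and trivially modulo $\hbar$.

Since $\tr$ is a coalgebra map and $u\tr1=\ve(u)$, the action of $U$ commutes with $(\Id-\ve)^{\ot n}\Delta^{(n)}$. It therefore preserves $B$. We obtain a continuous coaction $B\to B\ot A=\Hom(U,B)$, defined by $v_{[0]}\,v_{[1]}(u)=u\tr v$. After evaluating the factors $A$ on elements of $U$, the three identities \eqref{eq:M} become the three identities \eqref{eq:mp}.

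{\em The map $\tau$.} Write $Q=R^{-1}=Q'\ot Q''\in U\ot V$, and put $\tau(f)=f(Q')Q''$. The axioms of an $R$-matrix give $(\Delta\ot1)Q=Q_{23}Q_{13}$, $(1\ot\Delta)Q=Q_{12}Q_{13}$ and
\begin{equation}\label{eq:Q}
p_1Q'\ot p_2Q''=Q'p_2\ot Q''p_1,\qquad p\in P.
\end{equation}
The first two show that $\tau:A^{op}\to V$ is a continuous bialgebra map. Since $Q\equiv1$ modulo $\hbar$, we have $\tau(\ker\ve)\subset\hbar V$. Hence $\tau(A)\subset B$. Note also that
\[f_1\ot\tau(f_2)=Q'\cdot f\ot Q'',\qquad v_{[0]}\ot\tau(v_{[1]})=Q'\tr v\ot Q''.\]
All four conditions of Proposition \ref{pro:han} now follow from \eqref{eq:Q}.
\begin{itemize}
\item Take $p=u$ and apply $f\ot\pi_V$. We get $f(u_1Q')\,u_2\tr Q''=f(Q'u)Q''$, which is (i) evaluated at $u$.
\item Take $p=v$ and apply $\pi_V\ot\Id$. We get $v_1\ot v_2=Q'\tr v_2\ot Q''v_1$, which is (ii).
\item Take $p=v$ and let the first factor act on $f$. This is (iii).
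\item Apply $g\ot f$. The left side is $(g_1(\tau(g_2)\cdot f))(p)$. Since $Q''\in V$, the right side is $g(p_2)f(p_1)=(fg)(p)$. This is (iv).
\end{itemize}

{\em The classical limit.} The cotangent space of $\Gamma$ at the identity is $\g_0^*\oplus\g_{-1}^*$. Here $f\in\ker\ve_A$ represents $\xi=f|_{\g_0}$ modulo $\hbar$, and $v\in\ker\ve_B$ represents $\eta=\hbar^{-1}v$ modulo $\hbar V$. The Lie algebra of $G_0$ is $\g_0$. The group law is $(g,\gamma)(g',\gamma')=(gg',\gamma^{g'}\gamma')$, where the action on $G_{-1}$ is dual to $\tr$. Since $x\tr\eta=x\cdot\eta$, it induces the given action of $\g_0$ on $\g_{-1}$. Since $Q\equiv1+\hbar\mathbf d$, the element $\tau(f)$ represents $\dM^*\xi$. So the tangent crossed module is $\g$.

The element $\hbar^{-1}[v,v']$ represents the bracket of $\eta$ and $\eta'$ in $W_2$, which is $[\eta,\eta']^*$. Up to terms vanishing to second order, $\hbar^{-1}[v,f]$ equals $\hbar^{-1}v\cdot f$. Its linear part sends $x$ to $f(x\tl\eta)=\langle\xi,c_2(x,\eta)\rangle=\langle[\eta,\xi]^*,x\rangle$. Finally, the linear part of $\hbar^{-1}[f,f']$ sends $x$ to
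\[\langle\xi\ot\xi',\delta_W(x)\rangle=-\langle\xi',c_2(x,\dM^*\xi)\rangle=-\langle[\dM^*\xi,\xi']^*,x\rangle.\]
This proves \eqref{eq:lin}.
\end{proof}

\subsection{The general case}

In the models of Theorem \ref{thm:strict}, the element $\mathbf d$ is invariant and lies in an abelian ideal. So no associator is needed, and we can quantize them directly.

\begin{thm}\label{thm:all}
Every Lie 2-bialgebra is equivalent to a strict one, of at most countable dimension, which admits a quantization.
\end{thm}
\begin{proof}
Take the model $\g$ of Theorem \ref{thm:strict}. The factorization $UW=UW_2\cdot UW_1$ gives actions $\tr,\tl$ satisfying \eqref{eq:mp}. Let $A=(UW_1)^*[[\hbar]]$. As before, $UW$ acts on $A$.

Give $W_2=\g_{-1}^*$ the weak topology. Its bracket is the transpose of $\delta_1$, so it is continuous. Let $V_N\cong\bigoplus_{n\le N}(Sym^n\g_{-1})^*$ be the completion of the $N$-th term of the PBW filtration of $UW_2$. The product and coproduct extend by continuity, and
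\[B=\prod_{N\ge0}\hbar^NV_N\]
is a cocommutative QFSH algebra, topologically generated by $\hbar W_2$.

The ideal $M^*\subset W_2$ of $W$ acts trivially on $A$. So $UW_2$ acts through the finite dimensional Lie algebra $\fa_2$, and we get a continuous action of $B$, trivial modulo $\hbar$. Next, for $x\in W_1$ and $w\in UW_2$,
\[x\tr(\eta w)=(x\cdot\eta)w+\eta(x\tr w)+(x\tl\eta)\tr w.\]
Here $x\cdot\eta$ is continuous in $\eta$, and $x\tl\eta\in W_1$ depends only on the image of $\eta$ in $\fa_2$. By induction on $N$, each $x\tr(\cdot)$ extends to a continuous operator on $V_N$. This defines the coaction $B\to B\ot A$, and \eqref{eq:M} holds by density.

Restriction to the subalgebra $Sym(M)\subset UW_1$ gives a continuous bialgebra map
\[\tau(f)=\sum_{n\ge0}\frac{\hbar^n}{n!}f(m_{i_1}\cdots m_{i_n})\,m^{i_1}\cdots m^{i_n}\in B.\]
Condition (iv) holds because $A$ is commutative and $M^*$ acts trivially on it. Condition (ii) holds because $B$ is cocommutative and the ideal $M\subset W_1$ acts trivially on it.

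Condition (i), evaluated at $u\in UW_1$, is stable under products in $u$. Condition (iii) is stable under products in $v$. So it suffices to take $u=x\in W_1$ and $v=\hbar\eta$. In (iii), move the term $f_1\ot\tau(f_2)\hbar\eta$ to the left to form a commutator, and evaluate the first factor at $u'\in UW_1$. Both conditions are then identities in $\prod_n\hbar^n(Sym^nM)^*[[\hbar]]$, on which $x\tr(\cdot)$ and $[\eta,\cdot]$ act by the representation dual to $Sym(M)$. Paired with $\nu\in Sym^nM$, they read
\[f(x\nu)-f([x,\nu])=f(\nu x),\qquad f(u'\eta\nu)-f(u'[\eta,\nu])=f(u'\nu\eta),\]
and both are true. So Proposition \ref{pro:han} applies.

The classical limit is computed as in Theorem \ref{thm:quant}. Both sides of the last formula in \eqref{eq:lin} now vanish, since $A$ is commutative and $\dM^*\xi\in M^*$.
\end{proof}

\section{Constructions of coboundary Lie 2-bialgebras}\label{sec:ex}

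The first two examples are strict, and lie outside the scope of \cite[Theorem 3.16]{BSZ}.

\begin{ex}\label{ex:phi}
Let $\g$ be $\mathfrak h\xrightarrow{\Id}\mathfrak h$ for a Lie algebra $\mathfrak h$. Take $r=0$ and $\phi=-\delta$, where $\delta:\mathfrak h\to\wedge^2\mathfrak h$ is a 1-cocycle. Then $\delta_1=\delta$ and $Y_0=0$. Equations \eqref{eq:E1} and \eqref{eq:E2} both say that $Y_1=0$, which is the co-Jacobi identity for $\delta$. So every Lie bialgebra gives a coboundary Lie 2-bialgebra. On the other hand, if $\phi=0$ and $T=0$, then $\sum y_i\ot k_i$ is skew and $\delta_1$ is its coboundary. Thus exact $\phi$ reach only the coboundary Lie bialgebras.
\end{ex}

\begin{ex}\label{ex:T}
Let $\g_0=\langle e,y,z\rangle$ be abelian and $\g_{-1}=\langle h_1,h_2\rangle$. Put $\dM h_1=z$ and $\dM h_2=0$, and let $[e,h_1]=h_2$ be the only nonzero bracket. Take $r=yh_1$ and $\phi=0$. Then $T=yz\ne0$, $DT=0$ and $Y_0=Y_1=0$. By Corollary \ref{cor:strict} we get a strict Lie 2-bialgebra, whose only nonzero cobracket is $\delta_0(e)=y\ot h_2-h_2\ot y$. Any pair giving this cobracket contains $yh_1$ with coefficient 1, so it has $T\ne0$. In accordance with Theorem \ref{thm:sym}, $\fa$ is the Heisenberg algebra and $\fa_1=\langle e,y\rangle$ has no invariant complement.
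\end{ex}

Theorem \ref{thm:sym} produces non-strict solutions without any computation.

\begin{ex}
Given any quadruple $(\fa,\fa_1,\fa_2,[\omega])$, consider $\fa\oplus\fa$ with the diagonal as first subalgebra, $\fa_1\oplus\fa_2$ as second subalgebra, and the cocycle $\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega$. The flip $\sigma$ fixes the diagonal and changes the sign of the cocycle, so the component in Theorem \ref{thm:sym} vanishes. Hence the double $\fa\oplus\fa^*[1]$, with $l_3=\omega$, is a coboundary Lie 2-bialgebra.
\end{ex}

\begin{ex}
Let $\fa$ be a real semisimple Lie algebra and $\fa=\fa_1\oplus\fa_2$ an Iwasawa decomposition, with $\fa_1$ compact and $\fa_2$ solvable. If $\fa_1$ is semisimple, then every class in $H^4(\fa;\fa_1,\fa_2)$ gives a coboundary Lie 2-bialgebra, by Corollary \ref{cor:ss} and the Cartan involution. Since $H^4(\fa)=0$, the long exact sequence identifies this group with the cokernel of $H^3(\fa)\to H^3(\fa_1)\oplus H^3(\fa_2)$.

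For $\fa=\mathfrak{so}(4,1)$ this map is an injection $\mathbb R\to\mathbb R^2\oplus0$, so we obtain a one-parameter family. The zero class is the Euclidean form of the $\kappa$-Poincar\'e structure, which is studied as a Poisson 2-group in \cite{GLT}. The other members are not equivalent to it, and Theorem \ref{thm:all} quantizes all of them.
\end{ex}

\begin{rmk}
The examples of \cite[Section 4]{BSZ} fit into this picture as follows. Those built from a left-symmetric algebra with $\dM=0$ have $Y_0=0$, so they correspond to flat symmetric pairs. Those built from a symplectic Lie algebra have $\dM$ invertible, so $\fa=0$ and they are equivalent to the zero Lie 2-bialgebra.
\end{rmk}

\end{document}
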